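\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{prob}[conj]{Problem}
\newtheorem{theo}[conj]{Theorem}
\newtheorem{lem}[conj]{Lemma}
\newtheorem{defin}[conj]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\Large Complexes of partial colorings and Tverberg graphs\\
for an arbitrary number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that in Tverberg's theorem, for every number $r$ of parts and
in every dimension, any $r-\frac52\sqrt r$ of the points can be forced
into pairwise distinct parts (Theorem~\ref{thm:clique}). No additional
points are needed. This is impossible for $r$ points, so the result
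determines the asymptotic size of the largest complete Tverberg graph.
The previous lower bound was about half of the largest prime power
$b(r)$ dividing $r$, which can be logarithmic in $r$. We also show that
the partial proper list colorings of a graph form a vertex decomposable
complex when the lists are more than $45$ times as long as the degrees.
It follows that for every $r$ all graphs of maximum degree less than
$b(r)/45$ are Tverberg graphs for affine maps
(Theorem~\ref{thm:degree}).
\end{abstract}

\section{Introduction}

Complexes of partial colorings, and chessboard complexes in
particular, are the standard configuration spaces for theorems of
Tverberg type in which certain points are forbidden to share a part
\cite{bmz, eng, en, hell}.

\medskip
Throughout, $r\geq 2$, $d\geq 1$ and $N=(r-1)(d+1)$. Let $\Delta^A$ be
the simplex on a vertex set $A$ with $|A|\geq N+1$. A {\em Tverberg
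partition} of a map $f:\Delta^A\to\R^d$ is a partition
$A=A_1\uplus\dots\uplus A_r$ such that the sets $f(\Delta^{A_i})$ have
a common point. Every affine map has one \cite{tv}. Following Hell
\cite{hell} and Engstr\"om \cite{eng}, a graph $H$ on $A$ is a {\em
Tverberg graph} for a class of maps if each map in the class has a
Tverberg partition which is a proper coloring of $H$.

\medskip
Our main result, Theorem~\ref{thm:clique}, concerns the most basic
constraint of this kind.

\begin{prob}\label{prob}
Find the largest number $\ell(r)$ such that, for every $d$, any
$\ell(r)$ out of $N+1$ points in $\R^d$ lie in pairwise distinct parts
of some Tverberg partition. Equivalently, find the largest complete
graph which, together with isolated vertices, is a Tverberg graph for
affine maps.
\end{prob}

A standard example (Section~\ref{sub:example}) gives $\ell(r)\leq r-1$.
Equality holds for primes, by the optimal colored Tverberg theorem
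\cite{bmz}, and $\ell(r)\geq\lfloor (r+1)/2\rfloor$ for prime powers
\cite{hell}. For other values of $r$ even the bound $\ell(r)\geq 2$ is
recent, see \cite{bb1} for the history. The best available estimates
are those of M.~Blagojevi\'c and P.~Blagojevi\'c \cite{bb1}. Their
general criterion reaches complete graphs with at most $b(r)/2+2$
vertices, where $b(r)$ is the largest prime power dividing $r$, and
they obtain a small further gain when $d$ is small. The number $b(r)$
can be of order $\log r$. We show that the prime factors of $r$ have no
effect on the leading term of $\ell(r)$.

\begin{theo}\label{thm:clique}
Let $p\leq r$ be a prime, and let $C\subset A$ be a set of at most
$(p-1)\lfloor r/p\rfloor$ vertices. Then every affine map
$f:\Delta^A\to\R^d$ has a Tverberg partition in which the elements of
$C$ lie in pairwise distinct parts. Consequently, for every $r$,
\begin{equation}\label{eqn:asymptotic}
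r-\tfrac52\sqrt r\ \leq\ \ell(r)\ \leq\ r-1 .
\end{equation}
\end{theo}

For graphs in which every vertex may be constrained, the guiding
question has been the following.

\begin{conj}{\em (\cite[Conjecture~3.9]{eng})}\label{con:eng}
There is a constant $K$ such that, if $r$ is a prime power and
$r>K\Delta$, then every graph of maximum degree $\Delta$ on $N+1$
vertices is a Tverberg graph for continuous maps.
\end{conj}

Engstr\"om obtained the conclusion for $r>\Delta(\Delta+1)$, and
Engstr\"om and Nor\'en \cite{en} obtained a linear bound at the cost of
additional vertices. In \cite{bb1} the conjecture is proved for graphs
whose blocks are chordal graphs or cycles. There both this result and
Engstr\"om's criterion are extended to affine maps and arbitrary $r$,
with $b(r)$ in place of $r$. Our second theorem gives the linear bound
for all graphs and all $r$.

\begin{theo}\label{thm:degree}
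Let $b=b(r)$, and let $H$ be a graph on $A$ with maximum degree
$\Delta$. Suppose that either
\begin{enumerate}
\item[{\rm (a)}] $45\Delta<b$, or
\item[{\rm (b)}] $H$ is a forest and $\Delta\leq b-2\sqrt{b\ln b}-1$.
\end{enumerate}
Then $H$ is a Tverberg graph for affine maps. If $r$ is a prime power,
then $H$ is also a Tverberg graph for continuous maps.
\end{theo}

Theorem~\ref{thm:clique} is proved in Section~\ref{sec:clique} and
depends only on Section~\ref{sec:config}. Theorem~\ref{thm:degree} is
proved in Section~\ref{sec:degree}. It uses a connectivity theorem
(Section~\ref{sec:conn}), which we derive from the shellability results
of Section~\ref{sec:shell}.

\subsection{Consequences and comparison with earlier bounds}

\begin{enumerate}
\item[(1)] If $r-1$ or $r/2$ is a prime, then $\ell(r)$ equals $r-2$ or
$r-1$.
\item[(2)] The following table compares the lower bounds for $\ell(r)$
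listed in \cite{bb1} (those valid in all dimensions) with ours.
\begin{center}
\begin{tabular}{l|ccccccc}
$r$ & 12 & 15 & 20 & 21 & 24 & 28 & 30\\ \hline
\cite{bb1} & 4 & 4 & 4 & 5 & 6 & 5 & 4\\
Theorem~\ref{thm:clique} & 10 & 12 & 18 & 18 & 22 & 24 & 28
\end{tabular}
\end{center}
\item[(3)] Every graph with at most $r-\frac52\sqrt r$ non-isolated
vertices is a Tverberg graph for affine maps. For stars the bound in
\cite{bb1} is $b(r)-2$ leaves.
\item[(4)] Conjecture~\ref{con:eng} holds with $K=45$. For the special
graphs treated in \cite{bb1}, the constants obtained there are better.
\item[(5)] For forests the bound in \cite{bb1} is $\Delta\leq b(r)/2$.
Theorem~\ref{thm:degree}(b) raises it to $(1-o(1))\,b(r)$, which is
asymptotically optimal for prime powers.
\end{enumerate}

\subsection{Methods}

Sarkaria's proof of Tverberg's theorem \cite{sar} uses linear
separation, while the topological proofs \cite{oz, vol} use a
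$p$-group permuting the parts. The two can be combined: the group takes
care of the nontrivial part of the test representation, and separation
takes care of a ball in the fixed subspace. We take this scheme from
\cite{bb2, bb1, count}; see also \cite{ak}.

\medskip
In this scheme a separating functional leaves each vertex with a list
of permitted colors, and the list may consist of one color only. Two
prescribed vertices can then be forced into the same part. This is why
an action of a group with large orbits, and hence a large prime power
dividing $r$, has been needed so far.

\medskip
The new step in Theorem~\ref{thm:clique} is to exempt the prescribed
vertices from the separation condition. We put only $p-1$ of them into
each orbit of $p$ parts. One part in the orbit then contains none of
them, and at the relevant points it determines the other $p-1$ parts.
This use of the pigeonhole principle is related to the constraint
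method \cite{bfz}. The prescribed vertices contribute a join of
chessboard complexes, which we handle by the degree computation of
\cite{bmz, vz}.

\medskip
For Theorem~\ref{thm:degree} we decompose the configuration space as
Engstr\"om does \cite{eng}, by reserving a color for one vertex and
deleting it at the neighbors. The new step is to choose the vertex, and
the order of its neighbors, so that a certain matrix stays positive
definite. This choice is made by averaging, in the spirit of the
barrier method of \cite{bss}.

\subsection{An extremal configuration}\label{sub:example}

Take $r-1$ copies of each vertex of a $d$-simplex, and one copy of its
center. Let $y$ be a common point of a Tverberg partition. The $r-1$
parts which avoid the center use up all copies of every vertex in the
barycentric support of $y$. The remaining part must therefore use the
center, so this support is the whole vertex set. Hence each of the
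other parts contains exactly one copy of each vertex.

Consequently a copy of one vertex always shares its part with a copy of
any other vertex. So neither $K_r$ nor the star $K_{1,r-1}$ is a
Tverberg graph when $|A|=N+1$.

\section{Configuration spaces}\label{sec:config}

\subsection{Complexes of partial colorings}

\begin{defin}
Let $H$ be a graph and let $L(v)$ be a finite set of colors for each
vertex $v$. The complex $\Col(H,L)$ has vertices $(v,i)$ with
$i\in L(v)$. Its faces are the partial proper colorings of $H$ from
these lists. We write $\Col(H,[r])$ if all lists equal $[r]$.
\end{defin}

The deletion of $(v,i)$ is obtained by removing $i$ from $L(v)$. The
link of $(v,i)$ is obtained by removing $v$ from $H$, and $i$ from the
lists of the neighbors of $v$.

Call $v$ {\em free} if some color in $L(v)$ belongs to the list of no
neighbor of $v$. Suppose that
\begin{equation}\label{eqn:pure}
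\mbox{every vertex $v$ is free or satisfies $|L(v)|>\deg v$.}
\end{equation}
Then every partial coloring extends greedily to all of $H$. So
$\Col(H,L)$ is pure of dimension $n-1$, where $n$ is the number of
vertices of $H$.

\subsection{The test map}\label{sub:test}

Let $f$ be affine, put $x_v=(f(v),1)\in\R^{d+1}$ and
$R=\max_v|x_v|$, and let
\[
V=\{(y_1,\dots,y_r)\in(\R^{d+1})^r\mid y_1+\dots+y_r=0\},
\qquad \dim V=N .
\]
For a weight function $m:A\times[r]\to\R_{\geq0}$ put
$y_i(m)=\sum_v m(v,i)\,x_v$. Let $\Phi(m)$ be the orthogonal projection
of $(y_1(m),\dots,y_r(m))$ to $V$. We regard the points of a complex of
colorings as weight functions of total weight $1$.

If $m\neq0$ and $\Phi(m)=0$, then the vectors $y_i(m)$ are equal and
have a positive last coordinate. Hence every coloring of $A$ which
contains the support of $m$ is a Tverberg partition.

\medskip
Let an elementary abelian $p$-group $G$ act on $[r]$, not necessarily
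freely. Then $\Phi$ is equivariant. Write $V=V_0\oplus V_1$, where
$V_0$ is the fixed subspace and $V_1$ is its orthogonal complement. The
$V_1$-component of $\Phi(m)$ vanishes if and only if $y_i(m)$ is
constant on each orbit.

Let $B$ be the unit ball of $V_0$; if $V_0=0$ then
$\partial B=\emptyset$. Given $\varepsilon>0$, triangulate
$(B,\partial B)$ by simplices of diameter at most $\varepsilon$. Let
$P_n$ be the $n$-skeleton of $B\times EG$, and let
$Q_n=P_n\cap(\partial B\times EG)$. We write
$\xi=(\xi_1,\dots,\xi_r)$ for the $B$-coordinate of a point
$u\in P_n$.

\begin{lem}\label{lem:carrier}
Let $H'$ be a graph on a subset of $A$. Suppose that $\Col(H',L)$ is
$(n-1)$-connected whenever all lists are nonempty $G$-invariant subsets
of $[r]$. Then there is a $G$-map $g:P_n\to\Col(H',[r])$ such that
\begin{equation}\label{eqn:sign}
\langle \xi_i,x_v\rangle\geq-\varepsilon R
\quad\mbox{for all $u\in Q_n$ and all $(v,i)$ in the support of $g(u)$.}
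\end{equation}
\end{lem}

\pf For a simplex $\sigma\subset\partial B$ put
\[
L_\sigma(v)=\{i\in[r]\mid \langle\xi'_i,x_v\rangle\geq0
\mbox{ for some }\xi'\in\sigma\}.
\]
For the other simplices of $B$ put $L_\sigma(v)=[r]$. These lists are
$G$-invariant and increase with $\sigma$. They are nonempty because
$\sum_i\xi'_i=0$. The action on the cells of $P_n$ is free, so we can
construct $g$ one orbit of cells at a time, sending $\sigma\times e$
into $\Col(H',L_\sigma)$. Now (\ref{eqn:sign}) follows from
$|\xi-\xi'|\leq\varepsilon$. \eop

From now on homology and cohomology have coefficients in $\F_p$. Let
$(Z,Z')$ be a free $G$-CW pair, and let $F:Z\to V$ be a $G$-map with no
zero on $Z'$. Pulling back the Thom class gives the relative Euler
class $e(F)\in H^N(Z/G,Z'/G)$. It vanishes if $F$ has no zero. It is
invariant under $G$-homotopies with no zero on $Z'$, and it is
multiplicative for direct sums. Let $\omega$ be the generator of
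$H^{\dim V_0}(B,\partial B)$.

\begin{lem}\label{lem:euler}
Let $W$ be a representation of $G$ with no nonzero fixed vector, and
let $n=\dim V_0+\dim W$. Then $\omega\times e(W)$ is nonzero in
$H^n(P_n/G,Q_n/G)$.
\end{lem}

\pf Split $W$ into irreducible representations. Their Euler classes are
nonzero linear forms in a polynomial subring of $H^*(BG)$, so
$e(W)\neq0$. By the K\"unneth formula $\omega\times e(W)$ is nonzero in
$H^n(B\times BG,\partial B\times BG)$. Restriction to the $n$-skeleton
is injective in degree $n$. \eop

\subsection{A chessboard cycle}\label{sub:chess}

Let $G=\mathbb{Z}_p$ act on $[r]$ with $k$ orbits $O_1,\dots,O_k$ of
size $p$, fixing the remaining colors. Let
$C=C_1\uplus\dots\uplus C_k\subset A$ with $|C_j|=p-1$, and put
$\ell=k(p-1)$. Let $M$ be the complex of injective partial colorings of
$C$ which send $C_j$ into $O_j$ for each $j$. It is a join of $k$
chessboard complexes, and each face of $M$ omits a color from every
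$O_j$.

For $\rho>0$ let $K$ be the cone of weight functions which are
supported on a face of $M$ and have total weight at most $\rho$. Its
base $\partial K$ consists of those of total weight $\rho$.

\medskip
Let $U$ be the space of real functions on $O_1\cup\dots\cup O_k$ with
sum zero on each $O_j$. Then $\dim U=\ell$ and
$V_1=U\otimes\R^{d+1}=U\oplus U'$, where the summand $U$ corresponds to
the last coordinate and $U'=U^{d}$. Let $\theta(m)$ be the
$U$-component of $\Phi(m)$.

For $i\in O_j$ the map $\theta$ sends $(v,i)$ to the vertex $w_i$ of a
regular $(p-1)$-simplex centered at the origin in the $j$-th summand of
$U$. Thus $\theta$ maps $M$ simplicially onto the join of the
boundaries of these $k$ simplices. So $D=\theta(K)$ is a ball around
the origin of $U$, and $\theta(\partial K)=\partial D$. The following
computation is the one used in \cite{bmz, vz}.

\begin{lem}\label{lem:chess}
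There is a $G$-invariant relative $\ell$-cycle $\nu$ of
$(K,\partial K)$ with $\theta_*\nu=\pm((p-1)!)^k\,[D]$.
\end{lem}

\pf Write $C_1=\{v_1,\dots,v_{p-1}\}$ and $O_1=[p]$, and put
\[
\mu_1=\sum_{\pi\in S_p}{\rm sgn}(\pi)\,
[(v_1,\pi(1)),\dots,(v_{p-1},\pi(p-1))].
\]
When $v_j$ is omitted, the terms $\pi$ and $\pi\circ(j\ p)$ cancel, so
$\mu_1$ is a reduced cycle. A generator of $G$ multiplies it by
$(-1)^{p-1}$, which equals $1$ in $\F_p$.

Up to a sign independent of $\pi$, the map $\theta$ sends the term
$\pi$ to the facet opposite to $w_{\pi(p)}$, with its boundary
orientation. Each facet arises $(p-1)!$ times. Define
$\mu_2,\dots,\mu_k$ in the same way, and let $\nu$ be the cone over
$\mu_1*\dots*\mu_k$. \eop

\section{The connectivity of $\Col(H,L)$}\label{sec:conn}

\begin{theo}\label{thm:conn}
Let $b\geq2$, and let $H$ be a graph on $n$ vertices which satisfies
condition {\rm (a)} or {\rm (b)} of Theorem~\ref{thm:degree}. If
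$|L(v)|\geq b$ for all $v$, then $\Col(H,L)$ is $(n-2)$-connected.
\end{theo}

\pf The complex is pure of dimension $n-1$. It is vertex decomposable
by Theorem~\ref{thm:vd} in case (a), and by Theorem~\ref{thm:forest} in
case (b). Vertex decomposable complexes are shellable \cite{pb}, and a
pure shellable complex of dimension $n-1$ is $(n-2)$-connected
\cite{bj}. \eop

\section{Shellability of $\Col(H,L)$}\label{sec:shell}

Recall that a pure complex is {\em vertex decomposable} if it equals
$\{\emptyset\}$, or if it has a vertex whose link and deletion are both
vertex decomposable \cite{pb}.

\begin{lem}\label{lem:free}
Suppose that {\rm (\ref{eqn:pure})} holds, that $v$ is free, and that
the link of $(v,i)$ is vertex decomposable for every $i\in L(v)$. Then
$\Col(H,L)$ is vertex decomposable.
\end{lem}

\pf Let $c\in L(v)$ be a color which no neighbor of $v$ has. Delete the
vertices $(v,i)$, $i\neq c$, one at a time. This preserves
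(\ref{eqn:pure}) and does not change the links of the remaining
vertices $(v,i)$. What is left is a cone over the link of $(v,c)$. \eop

\subsection{General graphs}

Let $\mathbf{A}$ be the adjacency matrix of $H$, and let $s$ be a real
function on its vertices. Call $(H,s)$ {\em positive} if
${\rm diag}(s)-43\mathbf{A}$ is positive definite. This property is
preserved when $s$ increases and when we pass to an induced subgraph.

\begin{theo}\label{thm:vd}
Put $s(v)=|L(v)|-2\deg v$. If $(H,s)$ is positive, then $\Col(H,L)$ is
vertex decomposable. In particular this holds if $|L(v)|>45\deg v$ for
all $v$.
\end{theo}

The induction rests on the following lemma.

\begin{lem}\label{lem:order}
Let $(H,s)$ be positive, with $H$ nonempty. Then there are a vertex $v$
and an ordering $u_1,\dots,u_k$ of its neighbors such that
$(H-u_j,\ s-\mathbf{1}_{\{u_1,\dots,u_{j-1}\}})$ is positive for every
$j$.
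\end{lem}

\noindent{\bf Proof of Theorem~\ref{thm:vd}:} The last assertion
follows from the first by diagonal dominance. We use induction on the
number of vertices. Positivity gives $|L(u)|\geq2\deg u+1$ for all $u$.
Take $v,u_1,\dots,u_k$ from Lemma~\ref{lem:order}, and choose
$c\in L(v)$. Obtain $L_j$ from $L$ by removing $c$ from the lists of
$u_1,\dots,u_j$. Since $\deg u_i\geq1$, each $L_j$ satisfies
(\ref{eqn:pure}).

If $c\notin L(u_j)$ then $L_j=L_{j-1}$. Otherwise $\Col(H,L_j)$ is the
deletion of $(u_j,c)$ from $\Col(H,L_{j-1})$. In the link of $(u_j,c)$,
each neighbor of $u_j$ loses at most one more color and its degree
drops by one. So the function $|L|-2\deg$ of this link is at least
$s-\mathbf{1}_{\{u_1,\dots,u_{j-1}\}}$, and the link is vertex
decomposable by induction. It remains to treat $\Col(H,L_k)$.

There the vertex $v$ is free. In the link of any $(v,i)$, each neighbor
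of $v$ has lost at most the two colors $c$ and $i$, and its degree has
dropped by one. So the function $|L|-2\deg$ of this link is at least
$s$. Induction and Lemma~\ref{lem:free} complete the proof. \eop

\noindent{\bf Proof of Lemma~\ref{lem:order}:} We may assume that $H$
has no isolated vertex. Put $\mathbf{M}={\rm diag}(s)-43\mathbf{A}$,
and give the space of real functions $X$ on the vertices the Euclidean
norm $\|X\|^2=X^{T}\mathbf{M}X$. Let $g_u$ be the functional
$X\mapsto X_u$, regarded as a vector in the dual Euclidean space. We
shall find a vertex $v$ and a functional $e\neq0$ with
\begin{equation}\label{eqn:collinear}
\sum_{u\sim v}{\rm dist}(g_u,\R e)^2<\tfrac14 .
\end{equation}

\medskip\noindent
{\em Step 1: {\rm (\ref{eqn:collinear})} implies the lemma.} Order the
neighbors of $v$ by decreasing angle between the lines $\R g_u$ and
$\R e$. The sine of the angle between two lines satisfies the triangle
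inequality. Hence for $i<j$,
\[
{\rm dist}(g_{u_i},\R g_{u_j})\leq2\,{\rm dist}(g_{u_i},\R e).
\]
If $X\neq0$ and $X_{u_j}=0$, then
$|X_{u_i}|\leq{\rm dist}(g_{u_i},\R g_{u_j})\|X\|$. It follows that
$\sum_{i<j}X_{u_i}^2<\|X\|^2$, which is the required positivity.

\medskip\noindent
{\em Step 2: a weighted average.} The vector
$h=\mathbf{M}^{-1}\mathbf{1}$ is the unique minimizer of
$\|X\|^2-2\sum_uX_u$. Replacing $X$ by $|X|$ does not increase this
function, so $h\geq0$. Then $s(u)h_u=1+43\sum_{w\sim u}h_w$ gives
$h>0$. Put $Y_u=X_u/h_u$ and
\[
E_v=h_v\sum_{u\sim v}h_u(Y_u-Y_v)^2 .
\]
Expanding the squares gives
\begin{equation}\label{eqn:energy}
\|X\|^2=\sum_uh_uY_u^2+\frac{43}{2}\sum_vE_v\ \geq\ \frac{43}{2}\sum_vE_v .
\end{equation}
Let $e_v=\sum_{u\sim v}h_ug_u\big/\sum_{u\sim v}h_u^2$, which is
nonzero, and define the quadratic forms
\[
S_v(X)=\min_{a\in\R}\sum_{u\sim v}(X_u-ah_u)^2
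=\sum_{u\sim v}\big((g_u-h_ue_v)(X)\big)^2,\qquad S=\sum_vh_vS_v .
\]
Take traces and eigenvalues relative to $\|\cdot\|^2$. Then
${\rm tr}\,S_v=\sum_{u\sim v}\|g_u-h_ue_v\|^2$, which is at least the
left side of (\ref{eqn:collinear}) for $e=e_v$. Since $21/86<1/4$, it
suffices to prove that
\begin{equation}\label{eqn:trace}
{\rm tr}\,S\leq\frac{21}{86}\sum_vh_v .
\end{equation}

\medskip\noindent
{\em Step 3: counting eigenvalues.} Fix $t>0$. Call $u$ {\em heavy} if
$h_u>t$ and {\em light} otherwise. Below, $\sum'$ denotes a sum over
the light neighbors $u$ of $v$. Put $m_v=\sum'h_u^2$. Impose on $X$ the
condition that it vanishes at all heavy vertices. We distinguish three
types of vertices $v$.

\smallskip
(i) $m_v\leq2t^2$ and $v$ has no heavy neighbor. Taking $a=Y_v$ gives
$h_vS_v\leq tE_v$.

\smallskip
(ii) $m_v\leq2t^2$ and $v$ has a heavy neighbor $w$. Take $a=0$, and
use $Y_u^2\leq3(Y_u-Y_v)^2+\frac32Y_v^2$ and $Y_w=0$. This gives
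\[
h_vS_v\leq3t\,h_v\,{\textstyle\sum'}h_u(Y_u-Y_v)^2+3t^2h_v(Y_w-Y_v)^2
\leq3tE_v .
\]

(iii) $m_v>2t^2$. Put $T_v=h_v\sum'X_u^2$ and
$W_v=h_v\big(\sum'h_uX_u\big)^2/m_v$. Then
\[
h_vS_v\leq T_v=W_v+h_v\min_a{\textstyle\sum'}(X_u-ah_u)^2\leq W_v+tE_v .
\]
Let $T$ and $W$ be the sums of $T_v$ and $W_v$ over all vertices of
type (iii). Both forms involve only the light vertices $u$ which have a
neighbor of type (iii). In these variables $T$ is diagonal and positive
definite. The coefficient of $X_u^2$ in $W$ is at most $h_u^2/(2t^2)$
times the corresponding coefficient in $T$. Hence $W$ has at most
$\frac34\sum_{u\ {\rm light}}h_u^2/t^2$ eigenvalues greater than
$\frac23$ relative to $T$. After imposing at most this many further
linear conditions on $X$, we have $W\leq\frac23T$. Therefore
$T\leq3t\sum_{v\ {\rm of\ type\ (iii)}}E_v$.

\smallskip
Adding the three estimates and using (\ref{eqn:energy}), we obtain
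$S(X)\leq\frac{6t}{43}\|X\|^2$ on a subspace of codimension at most
\[
c(t)=\#\{u\mid h_u>t\}+\frac34\sum_{h_u\leq t}\frac{h_u^2}{t^2}.
\]
So at most $c(t)$ eigenvalues of $S$ exceed $6t/43$, and
\[
{\rm tr}\,S\leq\frac6{43}\int_0^\infty c(t)\,dt
=\frac6{43}\cdot\frac74\sum_uh_u .
\]
This is (\ref{eqn:trace}). \eop

\subsection{Forests}

\begin{theo}\label{thm:forest}
Let $b\geq2$ and $t=\sqrt{b\ln b}$. If $H$ is a forest of maximum
degree at most $b-2t-1$ and $|L(v)|\geq b$ for all $v$, then
$\Col(H,L)$ is vertex decomposable.
\end{theo}

\pf The hypothesis forces $2<t<b/2$. Put $\gamma=t/b=(\ln b)/t$. Root
each component, and let $c(u)<b$ be the number of children of $u$. We
prove the conclusion by induction on the number of vertices, under the
following weaker assumptions on the lists:
\begin{itemize}
\item isolated vertices have nonempty lists;
\item the other childless vertices have at least $t$ colors;
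\item $(1-\gamma)|L(u)|\geq c(u)+t+1$ whenever $c(u)\geq1$.
\end{itemize}
These imply (\ref{eqn:pure}). If there is an isolated vertex, apply
Lemma~\ref{lem:free} to it. Otherwise choose a vertex $u$ which has
children but no grandchildren, and put $m=|L(u)|$.

Consider the children whose lists are contained in $L(u)$. Among any
collection of them, some color is shared by a fraction at least $t/m$.
Since $c(u)(1-t/m)^j<1$ for $j\geq\gamma m$, a greedy choice gives a
set $T\subset L(u)$ with $|T|\leq\gamma m+1$ which meets all their
lists.

Delete the vertices $(u,i)$, $i\in T$, one at a time. At least $c(u)+t$
colors remain at $u$, so (\ref{eqn:pure}) is preserved. In each link
the children of $u$ become isolated and keep a color. The parent of
$u$, if there is one, loses one child and at most one color. So these
links satisfy the assumptions and are vertex decomposable.

Now all children of $u$ are free, and we apply Lemma~\ref{lem:free} to
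them successively. Each passage to a link removes one child and at most
one color of $u$. The other children stay free, and (\ref{eqn:pure})
persists. When no child is left, $u$ still has at least $t$ colors, and
the induction hypothesis applies. \eop

\section{Proof of Theorem~\ref{thm:clique}}\label{sec:clique}

Put $k=\lfloor r/p\rfloor$ and $\ell=k(p-1)$. We may enlarge $C$ to
have exactly $\ell$ elements, and we use the notation of
Section~\ref{sub:chess}. Let $J$ be the complex of all partial
$r$-colorings of $A\setminus C$. Choose $\rho$ so large that
\begin{equation}\label{eqn:rho}
|\theta(m)|>\max_{m'\in J}|\Phi(m')|\qquad\mbox{for all }m\in\partial K .
\end{equation}
Every face of $M$ extends to an injective coloring of $C$. It therefore
suffices to find $m'\in J$ and $m\in K$ with $\Phi(m'+m)=0$. Suppose
that there are none. By compactness $|\Phi(m'+m)|\geq\delta$ on
$J\times K$ for some $\delta>0$. Choose $\varepsilon$ with
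$p\,\varepsilon R<\delta$.

\medskip
Apply Lemma~\ref{lem:carrier} to the edgeless graph on $A\setminus C$,
with $n=N-\ell$. Its hypothesis holds because a join of at least
$N-\ell+1$ nonempty sets is $(N-\ell-1)$-connected. Write $P=P_n$ and
$Q=Q_n$, and let $g:P\to J$ be the resulting map. Put
\[
Z=P\times K,\qquad Z'=(Q\times K)\cup(P\times\partial K),\qquad
F(u,m)=\Phi(g(u)+m).
\]
The $G$-map $F$ has no zero, so $e(F)=0$. We shall compute $e(F)$ in a
second way. Write $F=(F_0,F_1)\in V_0\oplus V_1$, and consider the two
successive $G$-homotopies
\begin{equation}\label{eqn:homotopies}
\big((1-t)F_0+t\xi,\ F_1\big)\qquad\mbox{and}\qquad
\big(\xi,\ (1-t)F_1+t\,\theta(m)\big),\qquad 0\leq t\leq1 .
\end{equation}

\medskip\noindent
{\em Neither homotopy has a zero on $Z'$.} On $P\times\partial K$ the
$U$-component of either one differs from $\theta(m)$ by a vector of
norm at most $|\Phi(g(u))|$. It is nonzero by (\ref{eqn:rho}). On
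$Q\times K$ we have $|\xi|=1$, which settles the second homotopy.

Suppose that the first homotopy vanishes at $(u,m)\in Q\times K$. Then
$F_1=0$ and $F$ is a negative multiple of $\xi$, so
\begin{equation}\label{eqn:negative}
\langle\xi,F\rangle\leq-\delta .
\end{equation}
Since $F_1=0$, the vectors $y_i=y_i(g(u)+m)$ are constant on each
orbit, and so are the vectors $\xi_i$. In each $O_j$ choose a color not
used by $m$. Let $I$ consist of these $k$ colors and of all fixed
colors. Then $I$ contains one element of each orbit, and
$y_i=y_i(g(u))$ for all $i\in I$. As $g(u)$ has total weight $1$,
inequality (\ref{eqn:sign}) gives
\[
\langle\xi,F\rangle=\sum_{i=1}^r\langle\xi_i,y_i\rangle
=\sum_{i\in I}|G\cdot i|\,\langle\xi_i,y_i(g(u))\rangle
\geq-p\,\varepsilon R>-\delta .
\]
This contradicts (\ref{eqn:negative}).

\medskip\noindent
{\em The resulting class is nonzero.} By (\ref{eqn:homotopies}), $e(F)$
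is the Euler class of the map
\[
(u,m)\mapsto(\xi,\theta(m),0)\in V_0\oplus U\oplus U'.
\]
We have $\dim V_0+\dim U'=N-\ell$. By Lemma~\ref{lem:euler} the class
$\alpha=\omega\times e(U')$ is nonzero in $H^{N-\ell}(P/G,Q/G)$. Let
$\pi:(P\times D)/G\to P/G$ be the disc bundle with fiber $D$, and let
$\tau$ be its Thom class. By multiplicativity,
\[
e(F)=\pm({\rm id}\times\theta)^*(\pi^*\alpha\cup\tau).
\]
Choose a relative cellular cycle $z$ of $(P/G,Q/G)$ with
$\langle\alpha,z\rangle\neq0$. The cycle $\nu$ of
Lemma~\ref{lem:chess} is $G$-invariant. Lifting the cells of $z$
arbitrarily to $P$ therefore gives a well-defined relative cycle
$z\times\nu$ of $(Z/G,Z'/G)$. The cycle $z\times[D]$ is defined in the
same way, and it corresponds to $z$ under the Thom isomorphism. Hence
\[
\langle e(F),z\times\nu\rangle
=\pm((p-1)!)^k\,\langle\pi^*\alpha\cup\tau,\ z\times[D]\rangle
=\pm((p-1)!)^k\,\langle\alpha,z\rangle .
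\]
This is nonzero in $\F_p$, which contradicts $e(F)=0$. The first
assertion is proved.

\medskip
The upper bound in (\ref{eqn:asymptotic}) was shown in
Section~\ref{sub:example}. For the lower bound we may assume
$r\geq4$. By Bertrand's postulate there is a prime $p$ with
$\sqrt r\leq p\leq2\sqrt r\leq r$. Then
\[
(p-1)\lfloor r/p\rfloor\geq(r-p)(1-1/p)\geq r-p-r/p
\geq r-\tfrac52\sqrt r .
\]
This completes the proof. \eop

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

Let an elementary abelian group $G$ of order $b=b(r)$ act freely on
$[r]$. Every nonempty invariant list has at least $b$ elements. Since
$|A|\geq N+1$, Theorem~\ref{thm:conn} allows us to apply
Lemma~\ref{lem:carrier} to $H$ with $n=N$. Every partial proper
$r$-coloring of $H$ extends to all of $A$, so it suffices to show that
$\Phi$ has a zero on $\Col(H,[r])$.

Suppose instead that $|\Phi|\geq\delta>0$ on this complex. Choose
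$\varepsilon$ with $\varepsilon R<\delta$, and put $F=\Phi\circ g$ on
$P_N$. By (\ref{eqn:sign}) we have $\langle\xi,F\rangle>-\delta$ on
$Q_N$, so $F$ is nowhere a negative multiple of $\xi$ there. The linear
homotopy from $F$ to $\xi$ thus has no zero on $Q_N$. Hence
$e(F)=\omega\times e(V_1)$, which is nonzero by Lemma~\ref{lem:euler}.
So $F$ has a zero, a contradiction.

\medskip
Finally let $r$ be a prime power and let $f$ be continuous. For
$m\in\Col(H,[r])$ put $t_i=\sum_vm(v,i)$ and
\[
y_i(m)=t_i\Big(f\big(\textstyle\sum_vm(v,i)\,v/t_i\big),\,1\Big),
\]
with $y_i(m)=0$ if $t_i=0$. Define $\Phi$ from these vectors as before.
It is continuous and equivariant, and its zeros again give Tverberg
partitions. Now $V_0=0$ and $Q_N=\emptyset$, so no homotopy is needed,
and $e(\Phi\circ g)=e(V)\neq0$. This is the argument of
\cite{oz, vol}. \eop

\section{What remains open}

Theorem~\ref{thm:clique} solves Problem~\ref{prob} asymptotically, but
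not exactly. We do not know whether $\ell(r)=r-1$ for composite $r$.
With several color classes of size $r-1$ the corresponding statement
fails already for $r=4$ \cite{sob}.

For general graphs our bound still depends on $b(r)$. We do not know
whether there is an absolute constant $K$ such that, for every $r$ and
$d$, all graphs with $K\Delta<r$ are Tverberg graphs for affine maps.
The argument of Section~\ref{sec:clique} does not give this, since it
exempts fewer than $r$ vertices from the separation condition.

\end{document}
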